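\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\nti}{n\to\infty}

\title{On the number of closed lambda terms in De Bruijn representation: a proof by marking one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gittenberger and Go{\l}\k{e}biewski showed that, for a general notion of size, the number of
$m$-open lambda terms of size $n$ is $\Theta(n^{-3/2}\rho^{-n})$. The known proofs analyse an
infinite system of functional equations. We give a short proof which does not use this system.
Marking one free variable shows that, for a suitable constant $M$, at least half of all large terms
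are closed by a prefix of $M$ abstractions, and the theorem follows. One further paragraph yields
the asymptotic equivalent due to Bodini, Gittenberger and Go{\l}\k{e}biewski, with the constant
expressed as an infinite product.
\end{abstract}

\section{Introduction}

This paper deals with the enumeration of lambda terms in the notation of De
Bruijn~\cite{deBruijn}, in which a variable has no name and records only the distance to its binder.

\begin{definition}
A \emph{term} is a finite tree generated by the grammar
\[
t \,::=\, S^j0 \;|\; \lambda t \;|\; t\,t \qquad (j\ge0).
\]
The leaves $S^j0$, made of $j$ successors and a zero, are called indices, the unary nodes
abstractions, and the binary nodes applications. An occurrence of $S^j0$ is \emph{free} if at most
$j$ abstractions lie on its path to the root. A term is \emph{closed} if it has no free occurrence,
and a term $t$ is \emph{$m$-open} if $\lambda^m t$ is closed.
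\end{definition}

Following~\cite{GG}, we fix four weights $a,b,c,d$ and define the size of a term by
\[
|S^j0|=a+bj,\qquad |\lambda t|=|t|+c,\qquad |s\,t|=|s|+|t|+d .
\]
Two special cases have received most attention:
\begin{itemize}
\item natural counting~\cite{BGLZ}, with $a=b=c=d=1$;
\item Tromp's binary lambda calculus~\cite{Tromp}, with $b=1$ and $a=c=d=2$.
\end{itemize}

\begin{assumption}\label{ass}
The weights are nonnegative integers with $a+d\ge1$, $b\ge1$, $c\ge1$ and $\gcd(b,c,a+d)=1$.
\end{assumption}

These are the hypotheses of~\cite{GG}. The inequalities leave only finitely many terms of each
size, and the last condition excludes periodicities.

Counting all terms is routine. The difficulty with $m$-open terms is that their generating function
depends on that of the $(m+1)$-open terms, which leads to an infinitely nested radical. Gittenberger
and Go{\l}\k{e}biewski~\cite{GG} found the order of growth by a singularity analysis of two families
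of truncated systems. Together with Bodini~\cite{BGG} they later obtained an asymptotic equivalent,
by passing to the limit in the singular expansions of finite radicals. Bendkowski, Bodini and
Dovgal~\cite{BBD} gave another proof through a general theorem on infinite systems which converge
exponentially fast to a limiting system. They also determined limit laws for the number of free
variables and for the number of abstractions needed to close a term.

The proof below is a union bound followed by an injection. It uses no functional equation, radius
of convergence or singular expansion for the $m$-open terms. Its ingredients are not all new. Passing
to the terms which are \emph{not} $m$-open is an idea of~\cite{GG}. The series in our
Lemma~\ref{lem:mark} appears there as the tail of a more elaborate majorant, and so does the
inequality~\eqref{eq:theta}. Geometric convergence in $m$ is central to~\cite{BBD}. The proof of
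Lemma~\ref{lem:jump} is the standard estimate by one large summand for subexponential sequences
(\emph{cf.}~\cite{CNW}). The simplification comes from noticing that the crudest majorant is already
sufficient when $m$ is large, and that a single large value of $m$ settles all the others.

\medskip
{\bf Notations.}
The coefficient of $z^n$ in a power series $f$ is $[z^n]f(z)$, and $f(z)\preceq g(z)$ means that
$[z^n]f(z)\le[z^n]g(z)$ for every $n$. All constants may depend on $a,b,c,d$.

\medskip
{\bf Plan of the paper.}
In Section~\ref{sec:main} we count all terms and state the main theorem. Its proof occupies
Sections~\ref{sec:upper} and~\ref{sec:lower}. The remaining sections are not needed for it:
Section~\ref{sec:improve} sharpens the bounds to an asymptotic equivalent, and
Section~\ref{sec:models} returns to the two notions of size listed above.

\section{Main results}\label{sec:main}

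Let $\cL_\infty$ be the class of all terms and $L_\infty(z)$ its generating function. The indices
have the generating function $D(z)=z^a/(1-z^b)$, so the grammar gives
\[
L_\infty(z)=D(z)+z^cL_\infty(z)+z^dL_\infty(z)^2 .
\]
The series $z^dL_\infty(z)$ has no constant term, because $a+d\ge1$. Hence
\begin{equation}\label{eq:plain}
2z^dL_\infty(z)=(1-z^c)\bigl(1-\sqrt{1-u(z)}\,\bigr),
\qquad u(z)=\frac{4z^{a+d}}{(1-z^b)(1-z^c)^2}.
\end{equation}
On $[0,1)$ the function $u$ increases from $0$ to $\infty$. Let $\rho\in(0,1)$ be the point where
$u(\rho)=1$, that is, the smallest positive root of $(1-z^b)(1-z^c)^2-4z^{a+d}$.

The next proposition is known~\cite{GG}; we prove it to keep the paper self-contained. We use one
textbook fact~\cite[Theorems VI.1 and VI.12]{FS}: if $f$ is analytic in a disc $|z|<R$ with $R>\rho$
and $f(\rho)\neq0$, then
\begin{equation}\label{eq:darboux}
[z^n]\,f(z)\sqrt{1-z/\rho}\;\sim\;-\frac{f(\rho)}{2\sqrt\pi}\,n^{-3/2}\rho^{-n}.
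\end{equation}

\begin{proposition}\label{prop:plain}
We have $2\rho^dL_\infty(\rho)=1-\rho^c$, and $[z^n]L_\infty(z)\sim C_\infty n^{-3/2}\rho^{-n}$ with
\[
C_\infty=\frac{(1-\rho^c)\sqrt{\rho u'(\rho)}}{4\sqrt\pi\,\rho^d}>0 .
\]
\end{proposition}

\begin{proof}
The coefficients of $u$ are nonnegative. So if $|z|\le\rho$ and $u(z)=1=u(\rho)$, then comparing
real parts gives $z^k=\rho^k$ whenever $[z^k]u(z)>0$. This applies to $k=a+d$, $a+d+b$ and $a+d+c$,
whose greatest common divisor is $1$, and thus $z=\rho$. As $u'(\rho)>0$, the quotient
$(1-u(z))/(1-z/\rho)$ is analytic and has no zero in some disc $|z|<R$ with $R>\rho$. It has an
analytic square root $h$ there, positive on $[0,\rho]$, and $h(\rho)=\sqrt{\rho u'(\rho)}$.
Now~\eqref{eq:plain} reads
\[
2z^dL_\infty(z)=1-z^c-(1-z^c)h(z)\sqrt{1-z/\rho}.
\]
Let $z\uparrow\rho$ for the first assertion, and apply~\eqref{eq:darboux} for the second.
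\end{proof}

Let $\cL_m$ be the class of $m$-open terms and $\cK_m=\cL_\infty\setminus\cL_m$, with generating
functions $L_m(z)$ and $K_m(z)$. The class $\cL_0$ consists of the closed terms, and
$\cL_0\subseteq\cL_m\subseteq\cL_\infty$. We can now state the main theorem.

\begin{theorem}[{\cite[Theorem 1]{GG}}]\label{thm:main}
Under Assumption~\ref{ass} there are positive constants $\underline C$ and $\overline C$ such that,
for every $m\ge0$,
\[
\liminf_{\nti}\frac{[z^n]L_m(z)}{\underline C\,n^{-3/2}\rho^{-n}}\ge1
\quad\text{and}\quad
\limsup_{\nti}\frac{[z^n]L_m(z)}{\overline C\,n^{-3/2}\rho^{-n}}\le1 .
\]
\end{theorem}

The second inequality holds with $\overline C=C_\infty$, since $\cL_m\subseteq\cL_\infty$. For the
first one we show that only a proportion $O(\rho^{bm})$ of the large terms lies in $\cK_m$. The
reason is that a variable stays free only if it pays one successor for every abstraction above it.

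\section{Upper bound for $[z^n]K_m(z)$}\label{sec:upper}

Set
\[
G(z)=z^{b+c}+2z^dL_\infty(z),\qquad F(z)=\frac{D(z)}{1-G(z)} .
\]
Then $G(0)=0$, and Proposition~\ref{prop:plain} gives
\begin{equation}\label{eq:theta}
\theta:=G(\rho)=\rho^{b+c}+1-\rho^c<1 .
\end{equation}

\begin{lemma}\label{lem:mark}
For all $m\ge0$ we have $K_m(z)\preceq z^{bm}F(z)$.
\end{lemma}

\begin{proof}
A term belongs to $\cK_m$ if and only if it has a leaf $S^j0$ with $j\ge k+m$, where $k$ is the
number of abstractions above that leaf. So it suffices to show that $z^{bm}F(z)$ counts the terms in
which one such leaf is marked.

Walk from the root to the marked leaf. At an application, record the direction taken and the term
on the other side; this has weight $2z^dL_\infty(z)$. At an abstraction, remove one successor from
the marked leaf; the two together have weight $z^{b+c}$. What remains of the leaf at the end is an
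index with at least $m$ successors, of weight $z^{bm}D(z)$. Conversely, every finite sequence of such
steps, followed by such an index, comes from exactly one marked term. The generating function is
therefore $z^{bm}D(z)\sum_{\ell\ge0}G(z)^\ell=z^{bm}F(z)$.
\end{proof}

\begin{lemma}\label{lem:jump}
There is a constant $B$ such that $[z^n]F(z)\le Bn^{-3/2}\rho^{-n}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Put $g_i=\rho^i[z^i]G(z)$. Then $\sum_i g_i=\theta$, and by Proposition~\ref{prop:plain} there is a
constant $A$ with $g_i\le Ai^{-3/2}$ for $i\ge1$. If $i_1+\dots+i_\ell=n$, then one of the parts is
at least $n/\ell$. Choose its position in one of $\ell$ ways, bound its factor by $A(\ell/n)^{3/2}$,
and sum over the other $\ell-1$ parts, which determine it. This gives
\[
\rho^n[z^n]G(z)^\ell=\sum_{i_1+\dots+i_\ell=n}g_{i_1}\cdots g_{i_\ell}
\le A\,\ell^{5/2}\theta^{\ell-1}n^{-3/2}\qquad(\ell,n\ge1).
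\]
Since $z^dD(z)\preceq z^dL_\infty(z)\preceq G(z)$, we have
$z^dF(z)\preceq\sum_{\ell\ge1}G(z)^\ell$. Hence we may take
$B=A\rho^{-d}\sum_{\ell\ge1}\ell^{5/2}\theta^{\ell-1}$, which is finite by~\eqref{eq:theta}.
\end{proof}

\section{Lower bound for $[z^n]L_m(z)$}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas, $[z^n]K_M(z)\le B\rho^{bM}(n-bM)^{-3/2}\rho^{-n}$ for $n>bM$. Subtracting this from
the number of all terms, we get for every fixed $M\ge0$
\begin{equation}\label{eq:large}
\liminf_{\nti}\,n^{3/2}\rho^n[z^n]L_M(z)\ge C_\infty-B\rho^{bM}.
\end{equation}
Choose $M$ with $B\rho^{bM}<C_\infty/2$. The map $t\mapsto\lambda^Mt$ is an injection from $\cL_M$
into $\cL_0\subseteq\cL_m$ which adds $cM$ to the size. Thus $[z^n]L_m(z)\ge[z^{n-cM}]L_M(z)$, and
the theorem holds with
\[
\underline C=\tfrac12\rho^{cM}C_\infty,\qquad \overline C=C_\infty . \qedhere
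\]
\end{proof}

\section{Improvement of the bounds}\label{sec:improve}

Inequality~\eqref{eq:large} also gives the stronger theorem of~\cite{BGG}. As in that paper, we
start at a high level $M$ and descend to level $m$. Here the descent is carried out on the
coefficients, so no analytic continuation is required.

\begin{theorem}\label{thm:equiv}
For every $m\ge0$ we have $[z^n]L_m(z)\sim C_mn^{-3/2}\rho^{-n}$, where
\[
C_m=C_\infty\prod_{j\ge m}q_j>0,\qquad
q_j=\frac{\rho^c}{1-2\rho^dL_j(\rho)}=\frac1{1+2\rho^{d-c}K_j(\rho)} .
\]
\end{theorem}

\begin{proof}
The two expressions for $q_j$ agree by Proposition~\ref{prop:plain}, and $0<q_j\le1$. Put
$x_{m,n}=\rho^n[z^n]L_m(z)$, so that $x_{m,n}=O(n^{-3/2})$. Let $\alpha_m$ and $\beta_m$ be the lower
and upper limits of $n^{3/2}x_{m,n}$ as $\nti$. Decomposing an $m$-open term at its root gives
\begin{equation}\label{eq:system}
L_m(z)=z^a\sum_{j=0}^{m-1}z^{bj}+z^cL_{m+1}(z)+z^dL_m(z)^2 .
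\end{equation}
Hence, for large $n$,
\[
x_{m,n}=\rho^cx_{m+1,n-c}+2\rho^d\sum_{0\le i<(n-d)/2}x_{m,i}\,x_{m,n-d-i}+O(n^{-3}),
\]
the error being the middle term of the convolution. In this sum $n^{3/2}x_{m,n-d-i}$ is uniformly
bounded, and $\sum_i x_{m,i}=L_m(\rho)<\infty$. So Fatou's lemma applies to both the lower and the
upper limit, and yields
\[
\alpha_m\ge\rho^c\alpha_{m+1}+2\rho^dL_m(\rho)\alpha_m,\qquad
\beta_m\le\rho^c\beta_{m+1}+2\rho^dL_m(\rho)\beta_m .
\]
In other words, $\alpha_m\ge q_m\alpha_{m+1}$ and $\beta_m\le q_m\beta_{m+1}$. Iterating up to level
$M$ and using~\eqref{eq:large} and $\beta_M\le C_\infty$, we obtain
\[
(C_\infty-B\rho^{bM})\prod_{j=m}^{M-1}q_j\le\alpha_m\le\beta_m\le C_\infty\prod_{j=m}^{M-1}q_j .
\]
As $M\to\infty$ both ends tend to $C_m$, which is positive by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The constants are effective. Lemma~\ref{lem:mark} and~\eqref{eq:theta} give
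$0\le K_j(\rho)\le\rho^{a-c+bj}/(1-\rho^b)^2$. Since $1/(1+x)\ge e^{-x}$, it follows that
\begin{equation}\label{eq:explicit}
C_\infty\exp(-\kappa\rho^{bm})\le C_m\le C_\infty,
\qquad\text{where }\kappa=\frac{2\rho^{a+d-2c}}{(1-\rho^b)^3}.
\end{equation}
Moreover, at $z=\rho$ equation~\eqref{eq:system} becomes
\[
K_j(\rho)+\rho^{d-c}K_j(\rho)^2=\rho^{bj-c}D(\rho)+K_{j+1}(\rho),
\]
so $K_j(\rho)$ is an increasing, $1$-Lipschitz function of $K_{j+1}(\rho)$. Start from the above
bounds for $K_N(\rho)$, solve these quadratic equations for $j=N-1,\dots,m$, and estimate $C_N$
by~\eqref{eq:explicit}. This encloses $C_m=q_m\cdots q_{N-1}C_N$ in an interval of length
$O(N\rho^{bN})$.
\end{remark}

\section{Results for two particular notions of size}\label{sec:models}

In both models $c=d$, so the limiting proportion of closed terms among all terms is
$\prod_{j\ge0}(1+2K_j(\rho))^{-1}$.

\subsection{Natural counting}
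Here $\rho\approx0.295598$ is the positive root of $1-3z-z^2-z^3$. Proposition~\ref{prop:plain} gives
$C_\infty\approx0.60677$, in agreement with~\cite{BGLZ}, and~\eqref{eq:explicit} holds with
$\kappa\approx5.722$. The numerical value $C_0\approx0.07791$ was computed in~\cite{GG}.

\subsection{Binary lambda calculus}
Here $\rho\approx0.509308$ is the smallest positive root of $1-z-2z^2+2z^3-3z^4-z^5$. Grygiel and
Lescanne~\cite{GL} had conjectured that there are only $o(n^{-3/2}\rho^{-n})$ terms of size $n$ in
$\cL_m$. This was disproved in~\cite{GG}, and Sections~\ref{sec:main} to~\ref{sec:lower} give a
disproof which needs no numerical computation.

\begin{thebibliography}{9}

\bibitem{BBD}
M.~Bendkowski, O.~Bodini and S.~Dovgal.
Statistical properties of lambda terms.
\emph{Electron. J. Combin.} 26(4), P4.1, 2019. arXiv:1805.09419.

\bibitem{BGLZ}
M.~Bendkowski, K.~Grygiel, P.~Lescanne and M.~Zaionc.
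Combinatorics of $\lambda$-terms: a natural approach.
\emph{J. Logic Comput.} 27, 2017. arXiv:1609.07593.

\bibitem{BGG}
O.~Bodini, B.~Gittenberger and Z.~Go{\l}\k{e}biewski.
Enumerating lambda terms by weighted length of their De Bruijn representation.
\emph{Discrete Appl. Math.} 239:45--61, 2018. arXiv:1707.02101.

\bibitem{deBruijn}
N.~G. de~Bruijn.
Lambda calculus notation with nameless dummies, a tool for automatic formula manipulation, with
application to the Church--Rosser theorem.
\emph{Indag. Math.} 34:381--392, 1972.

\bibitem{CNW}
J.~Chover, P.~Ney and S.~Wainger.
Functions of probability measures.
\emph{J. Analyse Math.} 26:255--302, 1973.

\bibitem{FS}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GG}
B.~Gittenberger and Z.~Go{\l}\k{e}biewski.
On the number of lambda terms with prescribed size of their De Bruijn representation.
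In \emph{STACS 2016}, LIPIcs 47, 40:1--40:13, 2016. arXiv:1509.06139.

\bibitem{GL}
K.~Grygiel and P.~Lescanne.
Counting and generating terms in the binary lambda calculus.
\emph{J. Funct. Programming} 25, e24, 2015. arXiv:1511.05334.

\bibitem{Tromp}
J.~Tromp.
Binary lambda calculus and combinatory logic.
In \emph{Kolmogorov Complexity and Applications}, Dagstuhl Seminar Proceedings 06051, 2006.

\end{thebibliography}

\end{document}
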